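\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\dpl}{{\det}_+}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title[Universality at the hard edge for log-concave ensembles]
{Universality at the hard edge of the spectrum for log-concave
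ensembles of random matrices and for spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove universality at the hard edge for real ($\beta=1$), complex
($\beta=2$) and quaternion ($\beta=4$) ensembles of positive definite
$N\times N$ matrices which need not be invariant, have independent entries,
or have a density. The smallest eigenvalues of an invariant ensemble with a
convex potential keep their Laguerre (Bessel) limit when the matrix is confined
to an arbitrary subspace of codimension $o(N^2)$ containing the identity. The
same limit describes a uniformly distributed point of every spectrahedron of
codimension $o(N^2)$, normalized by its analytic center. The condition
$o(N^2)$ is optimal. For every spectrahedron of dimension much larger than $N$,
normalized by its centroid, the limit holds after a small random displacement
of the boundary. See Theorems~\ref{thm1}, \ref{thm2}, \ref{thm3} and their
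corollaries.

Our starting point is the observation that $-\log\PP(X\succ A)$ is convex in
$A$ for every log-concave ensemble, and linear for the flat Laguerre ensemble.
By convexity, the departure from linearity on the microscopic scale is at most
the departure on the macroscopic scale, where it can be computed from the
limiting density of eigenvalues. No orthogonal polynomials, local laws or
eigenvalue dynamics are used.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The edge universality theorem of Deift and Gioev \cite{DG}, and its hard edge
counterpart \cite{DGKV}, concern ensembles whose law is invariant under
conjugation. In this paper we show that at the hard edge invariance can be
replaced by convexity. We begin with notation and with the classical limit.

For $\beta=1,2,4$ put $b=\beta/2$, and let $\F$ denote the real numbers, the
complex numbers or the quaternions, respectively. Let $\HH_N$ be the space of
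self-adjoint $N\times N$ matrices over $\F$, with inner product
$\langle A,B\rangle=\operatorname{Re}\Tr AB$. Its real dimension is
$N+bN(N-1)$. We write $\lambda_1(X)\le\dots\le\lambda_N(X)$ for the eigenvalues
of $X\in\HH_N$, $\det X$ for their product, and $L_X$ for their empirical
probability measure. Fix $\gamma\ge0$. The symbol $\dpl(X)^\gamma$ means
$(\det X)^\gamma$ if $X\succ0$ and $0$ otherwise, also when $\gamma=0$.

The Laguerre matrix $W_k\in\HH_k$ has density proportional to
\begin{equation}\label{lag}
 \dpl(W)^\gamma e^{-\Tr W}.
\end{equation}
There are random variables $0<\xi_1<\xi_2<\cdots$, depending only on $\beta$
and $\gamma$, such that for every $l$
\begin{equation}\label{laglim}
 \big(k\lambda_1(W_k),\dots,k\lambda_l(W_k)\big)\Rightarrow(\xi_1,\dots,\xi_l),
 \qquad k\to\infty.
\end{equation}
This is \cite[Theorem 1]{RR}, in whose notation $\xi_j=b\Lambda_{j-1}(\beta,a)$
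with $\gamma=b(a+1)-1$. For $\beta=2$ the $\xi_j$ form a Bessel point process,
and for $\beta=1,4$ its Pfaffian analogs. If $\gamma=0$ then $\xi_1$ is
exponential with mean one. We say that a sequence of random matrices
$Y=Y_N\in\HH_N$ \emph{has the Laguerre hard edge} if
$(\lambda_1(Y),\dots,\lambda_l(Y))\Rightarrow(\xi_1,\dots,\xi_l)$ for every $l$.

Let $V\in C^1([0,\infty))$ be convex, with $V(x)\to\infty$ as $x\to\infty$. The
equilibrium measure $\nu_V$ is the minimizer of
$\int V\,d\nu-\iint\log|x-y|\,d\nu\,d\nu$ among probability measures on
$[0,\infty)$. It has compact support and no atoms \cite{SaTo}. Put
$$
 c_V=\int V'\,d\nu_V .
$$
The condition $c_V>0$ says that the eigenvalues press against the origin (see
\eqref{loop} below). For $V(x)=x$, $\nu_V$ is the Marchenko--Pastur law and
$c_V=1$. Our first main result is the following.

\begin{theorem}\label{thm1}
Let $\beta=1$, $2$ or $4$, let $\gamma\ge0$, and let $V$ be as above with
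$c_V>0$. For each $N$ let $\cA_N\subset\HH_N$ be any linear subspace which
contains $I$, and suppose that its codimension is $o(N^2)$. Let $X$ have law
\begin{equation}\label{constr}
 \frac1{\cZ}\,\dpl(X)^\gamma e^{-bN\Tr V(X)}\,dX,
\end{equation}
where $dX$ is Lebesgue measure on $\cA_N$. Then $bc_VN^2X$ has the Laguerre
hard edge.
\end{theorem}

A \emph{spectrahedron} is a set $\cS=\{X\in\cB:X\succeq0\}$, where
$\cB\subset\HH_N$ is an affine subspace. These are the feasible sets of
semidefinite programs. We always assume that $\cS$ is bounded and contains a
positive definite matrix. The dimension and codimension of $\cS$ are those of
$\cB$. The \emph{analytic center} of $\cS$ is the point where $\det X$ is
largest. By a congruence $X\mapsto TXT^*$ we may move either the analytic
center or the centroid to $I$, so the normalizations below are no restriction.

\begin{corollary}\label{cor1}
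Let $\cS_N\subset\HH_N$ be any spectrahedra of codimension $o(N^2)$ with
analytic center $I$. Let $X\in\cS_N$ have density proportional to
$(\det X)^\gamma$; for $\gamma=0$ this is the uniform distribution. Then
$bN^2X$ has the Laguerre hard edge.
\end{corollary}

\begin{corollary}\label{cor2}
Let $\cA_N\subset\HH_N$ be any linear subspaces of codimension $o(N^2)$, and
let $X$ be uniformly distributed in $\{X\in\cA_N:\|X\|\le1\}$, where
$\|\cdot\|$ is the operator norm. Then $\frac12bN^2(I+X)$ has the Laguerre hard
edge with $\gamma=0$.
\end{corollary}

\begin{remark}
The condition $o(N^2)$ cannot be relaxed to $\delta N^2$ for any $\delta>0$.
Take $V(x)=x$, and let $\cA_N$ consist of the block diagonal matrices with
blocks of sizes $\lfloor\alpha N\rfloor$ and $N-\lfloor\alpha N\rfloor$. The
codimension is asymptotic to $\beta\alpha(1-\alpha)N^2$. The limit is the union
of independent copies of $\{\xi_j/\alpha\}$ and $\{\xi_j/(1-\alpha)\}$, and
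points of different copies do not repel each other.
\end{remark}

\begin{remark}
The analytic center is $I$ exactly when $I\in\cB$ and the trace is constant on
$\cB$. Thus, after a scalar normalization, Corollary \ref{cor1} applies to
correlation matrices with any prescribed pattern of $o(N^2)$ zeros, to the
feasible set of the Lov\'asz theta program of any graph with $o(N^2)$ edges,
and to Choi matrices of unital quantum channels. It applies to states of $q$
qubits whose marginals on all sets of at most $\alpha q$ qubits are maximally
mixed, for any $\alpha<3/4$. Theorem \ref{thm1} with $V(x)=x$ covers the
$G$-Wishart distributions of Bayesian statistics, with scalar scale matrix,
for every graph with $o(N^2)$ missing edges.
\end{remark}

\begin{remark}
Write $\gamma=\beta\sqrt\eta+b-2$. By \cite[Theorem 3]{RR}, the variable
$(\eta-\xi_1/b)/\eta^{2/3}$ converges to the Tracy--Widom law as
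$\eta\to\infty$. So the least eigenvalue in Theorem \ref{thm1} and Corollary
\ref{cor1} has Tracy--Widom fluctuations in the iterated limit $N\to\infty$,
$\gamma\to\infty$. We prove nothing further about soft edges. We also do not
treat nonconvex $V$.
\end{remark}

These results come from a general criterion. A \emph{log-concave ensemble with
exponent} $\gamma$ is a random matrix $X$ with law
\begin{equation}\label{lc}
 \frac1\cZ\,\dpl(X)^\gamma\,p(X)\,dX,
\end{equation}
where $dX$ is Lebesgue measure on an affine subspace $\cE\subset\HH_N$ and
$p\ge0$ is log-concave on $\cE$. No smoothness is assumed. For $A\succeq0$
define $\psi(A)\in[0,\infty]$ by
\begin{equation}\label{psi}
 e^{-\psi(A)}=\frac1\cZ\int_\cE\dpl(X-A)^\gamma p(X)\,dX
 =\E\,\dpl(I-X^{-1/2}AX^{-1/2})^\gamma .
\end{equation}
For $\gamma=0$ this is just $\PP(X\succ A)$. For probability measures on
$[0,\infty)$ put
$$
 S_\nu(\eta)=\int\frac{d\nu(x)}{x+\eta},\qquad
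 d(\mu,\nu)=\sup\Big\{\int h\,d(\mu-\nu):\ |h|\le1,\ (1+x)|h'(x)|\le1\Big\}.
$$
The distance $d$ metrizes weak convergence.

\begin{theorem}\label{thm2}
Let $X=X_N$ be log-concave ensembles with exponent $\gamma$. Let $\nu$ be a
probability measure on $[0,\infty)$ for which
$c_\nu=\lim_{\eta\downarrow0}\eta S_\nu(\eta)^2$ exists in $(0,\infty)$, and put
$\kappa=bc_\nu N^2$. Assume the following.
\begin{enumerate}
\item[(i)] For each $\delta>0$ there is $c>0$ such that
$\PP(d(L_X,\nu)\ge\delta)\le e^{-cN^2}$ for large $N$.
\item[(ii)] $\liminf\psi(tI/\kappa)\ge t$ for every $t>0$.
\item[(iii)] $\psi(tQ_N/\kappa)\to0$ for every $t>0$ and all orthogonal
projections $Q_N$ of rank $o(N)$.
\end{enumerate}
Then $\kappa X$ has the Laguerre hard edge. Condition {\rm(iii)} is automatic
if $\E X\succeq c_0I$ for a constant $c_0>0$.
\end{theorem}

The hypothesis on $\nu$ holds if $\nu$ has a density asymptotic to
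$\pi^{-1}\sqrt{c_\nu/x}$ at the origin. For $\gamma=0$, condition (ii) reads
$\limsup\PP(\kappa\lambda_1>t)\le e^{-t}$, which is necessary for the
conclusion. Thus, under (i) and (iii), universality of the least eigenvalue
forces universality of the whole hard edge.

When there are of order $N^2$ constraints, universality can fail. The last
theorem shows that failure is exceptional. Here and below, a \emph{standard
Gaussian vector} $z\in\F^N$ has density proportional to $e^{-b|z|^2}$, so that
$\E zz^*=I$.

\begin{theorem}\label{thm3}
Let $X=X_N$ be log-concave ensembles \eqref{lc} with $\E X\succeq c_0I$. Let
$\kappa,\sigma>0$ and the integer $M$ depend on $N$ in such a way that
$\sigma\to0$, $M/N\to\infty$, $\sigma\kappa/M\to\infty$ and
\begin{equation}\label{rate}
 \frac{\psi(t\sigma I)}{\sigma\kappa}\to t\qquad\text{for every }t>0.
\end{equation}
Let $A=\frac\sigma M\sum_{l=1}^Mz_lz_l^*$, with independent standard Gaussian
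vectors $z_l$. Then there are sets $\mathcal G_N$ with
$\PP(A\in\mathcal G_N)\to1$ and with the following property. If
$A_N\in\mathcal G_N$, and $X'$ has law proportional to
$\dpl(X'-A_N)^\gamma p(X')\,dX'$, then $\kappa(X'-A_N)$ has the Laguerre hard
edge.
\end{theorem}

For example, if $N^{-2}\psi(tI)$ converges for small $t\geq0$ to a finite
function $J(t)$ with $J'(0+)>0$, then \eqref{rate} holds with
$\kappa=J'(0+)N^2$, provided that $\sigma\to0$ slowly. For spectrahedra
\eqref{rate} always holds.

\begin{corollary}\label{cor3}
Let $\cS_N=\{X\in\cB_N:X\succeq0\}$ be any spectrahedra with centroid $I$ and
dimension $D$, where $D/N\to\infty$. Choose $\sigma\to0$ and $M$ with
$N\ll M\ll\sigma D$, and let $A$ be as in Theorem \ref{thm3}. Then for all
values of $A$ outside a set of probability tending to zero, if $X'$ is uniform
in $\{X\in\cB_N:X\succeq A\}$, the matrix $D(X'-A)$ has the Laguerre hard edge
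with $\gamma=0$.
\end{corollary}

Note that the matrix $A$ is frozen in these two statements. The only
randomness in the conclusion is that of $X'$.

We now describe earlier work. The Laguerre hard edge was computed by Edelman
\cite{E}, Forrester \cite{F} and Tracy and Widom \cite{TW}, and for all
$\beta>0$ by Ram\'\i rez and Rider \cite{RR}. Its universality for invariant
ensembles was proved by Kuijlaars and Vanlessen \cite{KV} and Vanlessen
\cite{V} for $\beta=2$, by Deift, Gioev, Kriecherbauer and Vanlessen
\cite{DGKV} for $\beta=1,2,4$, and by Rider and Waters \cite{RW} for
$\beta\ge1$. These papers allow some potentials and exponents which we do not.
For ensembles conditioned to have all eigenvalues on one side of a wall see
Dean and Majumdar \cite{DM}, and for a single constraint on the trace see
\cite{AV}. All of this work starts from the joint density of the eigenvalues,
which is not available for \eqref{constr}. Tao and Vu \cite{TV} proved hard
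edge universality for products $BB^*$ where $B$ has independent entries. In the
bulk and at the soft edge, Bourgade and Huang \cite{BH} recently characterized
the limits by their loop equations, which are then verified in examples with
the help of a local law. On the geometric side, Do\u{g}an, Leake and
Ravichandran \cite{DLR} approximate the volume of a spectrahedron with few
constraints by comparison with a Wishart law, and Breiding, Kozhasov and Lerario
\cite{BKL} study spectrahedra with Gaussian coefficients. We know of no earlier
result on the local eigenvalue statistics of a general spectrahedron.

Two ideas in our proof are borrowed. That the smallest eigenvalues can be read
off from a random compression of the inverse matrix is the first step of
\cite{TV}, and it is also behind the description of the hard edge by inverse
Wishart matrices in \cite{As}. That a section of a log-concave density through
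its mean is nearly maximal is a classical fact of convex geometry, see
\cite{Fr}.

We end this introduction with the properties of $\psi$ on which the paper
rests. The first integrand in \eqref{psi} is log-concave in the pair $(X,A)$.
By Pr\'ekopa's theorem \cite{P}, marginals of log-concave functions are
log-concave. Hence
\begin{equation}\label{conv}
 \psi\text{ is convex and increasing on }\{A\succeq0\},\qquad\psi(0)=0 .
\end{equation}
In particular $\psi(tA)\le t\psi(A)$ for $0\le t\le1$. The second formula in
\eqref{psi} gives
\begin{equation}\label{sand}
 -\log\PP(X\succ A)\le\psi(A)\le-\log\PP(X\succeq2A)+\gamma N\log2 .
\end{equation}
For the Laguerre matrix \eqref{lag}, translation shows that $\psi(A)=\Tr A$.
We will see that this linearity, tested on random matrices $A=tvv^*$ of rank
one, is enough to identify the hard edge. A lower bound for $\psi(tvv^*)$ comes
from a supporting hyperplane. For an upper bound we use that $\psi(tvv^*)/t$
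increases with $t$. This lets us increase $t$ by a factor of order $N$, to a
scale where only the limiting density matters. The slope of the lower bound is
the rate in (ii), the slope of the upper bound is $bc_\nu N^2$, and the two
agree.

In Section \ref{sec2} we derive the results above from three ingredients. These
are the convergence criterion of Section \ref{sec3} (Proposition \ref{core})
and the two macroscopic estimates of Section \ref{sec4} (Lemma \ref{lemsec} and
Proposition \ref{tilt}). Sections \ref{sec3} and \ref{sec4} do not depend on
Section \ref{sec2}.

\textbf{Notational remark:} The letters $c,C$ denote positive constants
independent of $N$, which may change from line to line. Limits are taken as
$N\to\infty$ unless stated otherwise, and $o_P(1)$ denotes a term that tends to
zero in probability. Matrix identities over the quaternions follow from the
complex case by the usual $2N\times2N$ representation.

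\section{Proofs of Theorems \ref{thm1}, \ref{thm2}, \ref{thm3} and of the
corollaries}\label{sec2}

\subsection{Proof of Theorem \ref{thm2}}
We apply Proposition \ref{core} to $Y=\kappa X$, whose function \eqref{psi} is
$\psi_Y(A)=\psi(A/\kappa)$.

By (iii) there is an integer $K$ such that, for large $N$, $\psi_Y(Q)\le1$ for
all projections $Q$ of rank at most $2N/K$. Otherwise a diagonal argument would
produce projections of rank $o(N)$ violating (iii). Write $I$ as a sum of $K$
such projections $Q_i$. For $t\le1/K$, \eqref{conv} gives
$$
 \psi_Y(tI)\le\frac1K\sum_{i=1}^K\psi_Y(KtQ_i)\le Kt .
$$
Together with (ii), this is hypothesis (a) of Proposition \ref{core}. It also
allows us to apply Proposition \ref{tilt}, which provides random vectors $g$
satisfying (d), with $0\le N-\E|g|^2=o(N)$. Put
$r_N=1+\sqrt{N(N-\E|g|^2)}$. Then (c) holds, and (b) follows from (iii) because
$r_N=o(N)$. Hence $Y$ has the Laguerre hard edge.

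If $\E X\succeq c_0I$, then Lemma \ref{lemsec}(a) with $m=0$ gives
$\psi(c_0Q_N/4)=o(N^2)$. By convexity
\begin{equation}\label{iii}
 \psi(tQ_N/\kappa)\le\frac{4t}{c_0\kappa}\,\psi(c_0Q_N/4)\to0,
\end{equation}
which is (iii). \qed

\subsection{Proof of Theorem \ref{thm1}}
The function $\Tr V(X)$ is convex, so \eqref{constr} is a log-concave ensemble.
We verify the hypotheses of Theorem \ref{thm2} with $\nu=\nu_V$.

Let $f(x)=x/(x+\eta)$. For small $|\eps|$ the map $x\mapsto x+\eps f(x)$
preserves $[0,\infty)$. Push $\nu_V$ forward by this map and differentiate the
energy at $\eps=0$. This gives
\begin{equation}\label{loop}
 \int\frac{xV'(x)}{x+\eta}\,d\nu_V(x)
 =\iint\frac{f(x)-f(y)}{x-y}\,d\nu_V(x)\,d\nu_V(y)=\eta S_{\nu_V}(\eta)^2 .
\end{equation}
Letting $\eta\downarrow0$ we find $c_\nu=c_V$.

Let $X^0$ be the invariant ensemble, that is, \eqref{constr} with $\cA_N$
replaced by $\HH_N$. The measure $L_{X^0}$ satisfies a large deviation
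principle at speed $N^2$, with a good rate function that vanishes only at
$\nu_V$ \cite[Section 5.5]{HP}. So $X^0$ satisfies (i). By invariance
$\E X^0=\bar x_NI$, and $\bar x_N\ge c_0>0$ because $\nu_V\ne\delta_0$. A
dilation shows that
$$
 \E\exp\big(bN\Tr[V(X^0)-V(X^0/2)]\big)=2^{\dim\HH_N+\gamma N}.
$$
Since $V(x)-V(x/2)\ge cx-C$, Jensen's inequality gives $\bar x_N\le C$. The
subspace $\cA_N$ contains $\E X^0$. Therefore Lemma \ref{lemsec} applies, and
$X$ satisfies (i) and, by \eqref{iii}, also (iii).

Finally, $\cA_N$ is invariant under translation by $sI$, so
$$
 e^{-\psi(sI)}=\E\,e^{-bN\Tr[V(X+sI)-V(X)]}\le\E\,e^{-bNs\Tr V'(X)} .
$$
For $s=t/\kappa$ the last exponent is $-(t/c_V)\int V'\,dL_X$. The function
$V'$ is continuous and bounded below, and $L_X\to\nu_V$ in probability. Hence
the upper limit of the last expectation is at most $e^{-t}$. This is (ii).
\qed

\subsection{Proofs of Corollaries \ref{cor1} and \ref{cor2}}
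In Corollary \ref{cor1}, let $\cB_N$ be the affine span of $\cS_N$ and $D$ its
dimension. The gradient of $\log\det$ at $I$ is $I$, so the trace equals $N$ on
$\cB_N$. Let $\cA_N$ be the linear span of $\cB_N$, and let $\widetilde X$ have
law \eqref{constr} with $V(x)=x$. In polar coordinates on $\cA_N$ we have
$\widetilde X=\theta X$, where $X$ has the law in the corollary and
$bN^2\theta$ has the Gamma distribution with shape $D+1+\gamma N$. Since
$D\sim bN^2$, $\theta\to1$ in probability. Now apply Theorem \ref{thm1}.

In Corollary \ref{cor2}, consider first the uniform distribution on
$\{0\preceq X\preceq2I\}$. Its mean is $I$. It satisfies (i), with $\nu$ the
arcsine law on $[0,2]$, by the large deviation principle for log-gases on an
interval \cite[Section 2]{BG}. Here $S_\nu(\eta)^2=1/(\eta(2+\eta))$, so
$c_\nu=1/2$. The law of $I+X$ is the section of this distribution by
$I+\cA_N$. By Lemma \ref{lemsec} and \eqref{iii} it satisfies (i) and (iii).
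For (ii), let $D=\dim\cA_N$ and
$$
 F(s,t)=-\log\PP\big((s-1)I\preceq X\preceq(1-t)I\big),\qquad s,t\ge0 .
$$
This function is convex by Pr\'ekopa's theorem. It is symmetric because $X$ and
$-X$ have the same law, and $F(s,s)=-D\log(1-s)$ for $s<1$. Hence
$$
 \psi(sI)=F(s,0)\ge F(s/2,s/2)\ge Ds/2 .
$$
As $D/2\sim\kappa$, this is (ii), and Theorem \ref{thm2} applies. \qed

\subsection{Proofs of Theorem \ref{thm3} and Corollary \ref{cor3}}
Put $\eps=(N/M)^{1/4}$ and $s=\sigma/M$, so that $s\kappa\to\infty$. Let
$\mathcal U=\{B\in\HH_N:\|B-\sigma I\|<3\eps\sigma\}$. By monotonicity the
convergence \eqref{rate} is locally uniform in $t$. In particular $\psi$ is
finite on $\mathcal U$ for large $N$. If $\Phi$ is a subgradient of $\psi$ at
$B\in\mathcal U$, then $\Phi\succeq0$ and
$$
 \frac{\psi(B)}{\|B\|}\le\Tr\Phi\le\frac{\psi(B+\sigma I)-\psi(B)}\sigma .
$$
By \eqref{rate} and monotonicity, $\Tr\Phi=(1+o(1))\kappa$ uniformly in $B$.
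Let $\tilde\psi$ be the supremum of the supporting affine functions of $\psi$
at points of $\mathcal U$. It is convex and increasing on all of $\HH_N$, and
equals $\psi$ on $\mathcal U$. Moreover, uniformly in $B,B'\in\HH_N$ and
$t\ge0$,
\begin{equation}\label{lip}
\begin{aligned}
 |\tilde\psi(B)-\tilde\psi(B')|&\le(1+o(1))\kappa\|B-B'\|,\\
 \tilde\psi(B+tI)-\tilde\psi(B)&\ge(1-o(1))\kappa t .
\end{aligned}
\end{equation}

Let $z=z_{M+1}$ be one more standard Gaussian vector, and put $A'=A+szz^*$.
Each of the $M+1$ matrices $A'-sz_lz_l^*$ has the law of $A$, and their average
is $\frac M{M+1}A'$. By Jensen's inequality,
$\E\tilde\psi(A)\ge\E\tilde\psi(\frac M{M+1}A')$. We use the standard bound
$\E\|M^{-1}\sum_{l\le M}z_lz_l^*-I\|\le C\sqrt{N/M}$, valid for $M\ge N$. With
\eqref{lip} it gives
$$
 \E\big[\tilde\psi(A')-\tilde\psi(A)\big]
 \le(1+o(1))\kappa\,\frac{\E\|A'\|}{M+1}=(1+o(1))s\kappa .
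$$
On the other hand, for every value of $A$,
$$
 h(A):=\E_z\big[\tilde\psi(A+szz^*)-\tilde\psi(A)\big]
 \ge\tilde\psi(A+sI)-\tilde\psi(A)\ge(1-o(1))s\kappa .
$$
By Markov's inequality there are $\delta_N\to0$ such that the set
$$
 \mathcal G_N=\{A:\ \|A-\sigma I\|\le\eps\sigma,\ h(A)\le(1+\delta_N)s\kappa\}
$$
has probability tending to one.

Fix $A=A_N\in\mathcal G_N$. Then $Y=\kappa(X'-A)$ is a log-concave ensemble
with exponent $\gamma$, and $\psi_Y(B)=\psi(A+B/\kappa)-\psi(A)$. We apply
Proposition \ref{core} with $g=z$ and $r_N=1$. Hypothesis (c) is trivial. For
fixed $t$ and large $N$ we have $A+tI/\kappa\in\mathcal U$, so (a) follows from
\eqref{lip}. If $|z|^2\le2N$, then $A+szz^*\in\mathcal U$. Hence by convexity
$$
 \E\big[\psi_Y(tzz^*);\,|z|^2\le2N\big]\le\frac t{s\kappa}\,h(A)\le(1+\delta_N)t,
$$
which is (d). Finally, if $Q$ has rank one, then $\psi(c_0Q/4)\le CN$ by Lemma
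\ref{lemsec}(a). So
$$
 \psi_Y(tQ)\le\frac{8t}{c_0\kappa}\,\psi\Big(A+\frac{c_0}8Q\Big)
 \le\frac{4t}{c_0\kappa}\Big[\psi(2A)+\psi\Big(\frac{c_0}4Q\Big)\Big]
 =O\Big(\sigma+\frac N\kappa\Big).
$$
This tends to zero, which is (b). Theorem \ref{thm3} is proved.

In Corollary \ref{cor3} we have $I\in\cB_N$. Hence
$\{X\in\cB_N:X\succeq tI\}=tI+(1-t)\cS_N$ for $0\le t<1$, and
$\psi(tI)=-D\log(1-t)$. So \eqref{rate} holds with $\kappa=D$. \qed

\section{The hard edge scaling limit and small compressions of the inverse}
\label{sec3}

Call a random vector $g\in\F^N$ \emph{admissible} if its density is
proportional to $e^{-\phi(v)-b|v|^2}$, where $\phi:\F^N\to[0,\infty]$ is even,
convex, and finite near the origin. Our goal in this section is the following.

\begin{proposition}\label{core}
Let $Y=Y_N$ be log-concave ensembles with exponent $\gamma$, and let $\psi$ be
defined by \eqref{psi} for $Y$. Let $g=g_N$ be admissible vectors and let
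$r_N\ge1$. Assume that for some constants $K,t_0>0$:
\begin{enumerate}
\item[(a)] $t\le\liminf\psi(tI)\le\limsup\psi(tI)\le Kt$ for $0<t\le t_0$;
\item[(b)] $\psi(tQ_N)\to0$ for all $t>0$ and all projections $Q_N$ of rank at
most $r_N$;
\item[(c)] $N-\E|g|^2=o(r_N)$;
\item[(d)] $\limsup\E\big[\psi(tgg^*);\,|g|^2\le2N\big]\le t$ for all $t>0$.
\end{enumerate}
Then $Y$ has the Laguerre hard edge.
\end{proposition}

\subsection{Auxiliary facts concerning admissible vectors}
We use Caffarelli's contraction theorem \cite{C}. It states that the Brenier
map from a Gaussian measure to a measure with log-concave density with respect
to it is $1$-Lipschitz. Thus we may take $g=\mathcal T(z)$, where $z$ is
standard Gaussian and the real Jacobian $D\mathcal T$ is symmetric with
eigenvalues in $[0,1]$. By uniqueness of the Brenier map, $\mathcal T$ is odd.
Put $w=z-g$. Both $g$ and $w$ are odd $1$-Lipschitz functions of $z$, and in
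particular $|g|\le|z|$. The Gaussian Poincar\'e inequality
$\Var f(z)\le\beta^{-1}\E|\nabla f(z)|^2$ gives
\begin{equation}\label{poin}
 \E gg^*\preceq I,\qquad\E ww^*\preceq I,\qquad
 \Var(g^*Hg)\le4\|H\|\,\E g^*Hg\quad(H\succeq0).
\end{equation}
The same bounds hold for $z$. By Gaussian integration by parts and the
Poincar\'e inequality,
$$
 \E\operatorname{Re}z^*g=\beta^{-1}\E\Tr D\mathcal T
 \ge\beta^{-1}\E\Tr(D\mathcal T)^2\ge\E|g|^2 .
$$
Hence $\E|w|^2\le N-\E|g|^2$. By (c) there are $\eps_N\downarrow0$ with
$\E|w|^2\le\eps_Nr_N$. Let $Q$ be the spectral projection of $\E ww^*$ onto
$(\eps_N,\infty)$. It has rank at most $r_N$, and
\begin{equation}\label{wcov}
 \E ww^*\preceq Q+\eps_NI .
\end{equation}

Fix $k\ge1$. Let $G$ and $Z$ be the $N\times k$ matrices whose columns
$g_j,z_j$ are independent copies of the pair $(g,z)$, independent of $Y$.

\subsection{Linearity of $\psi$ on random matrices of finite rank}
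\begin{lemma}\label{linear}
For $T=\diag(t_1,\dots,t_k)\succ0$ we have $\psi(GTG^*)\to\Tr T$ in
probability.
\end{lemma}

\begin{proof}
Fix $0<\eps\le t_0/2$. For large $N$, $\psi(2\eps I)\le3K\eps$. So $\psi$ is
finite near $\eps I$ and has a subgradient $\Phi\succeq0$ there:
$$
 \psi(A)\ge\psi(\eps I)+\langle\Phi,A-\eps I\rangle,\qquad A\succeq0 .
$$
Taking $A=0$ and $A=2\eps I$, and using (a), we get $1-o(1)\le\Tr\Phi\le3K$.
Therefore
\begin{equation}\label{lower}
 \psi(A)\ge\langle\Phi,A\rangle-3K\eps,\qquad A\succeq0 .
\end{equation}
Take $A=tQ_N$ with $t$ arbitrarily large. By (b),
$\langle\Phi,Q_N\rangle\to0$ for all projections of rank at most $r_N$. In
particular $\|\Phi\|\to0$ and $\langle\Phi,Q\rangle\to0$. The first fact and
\eqref{poin} give $z^*\Phi z=\Tr\Phi+o_P(1)$. The second and \eqref{wcov} give
$\E w^*\Phi w\to0$. Hence $g^*\Phi g\ge1-o_P(1)$. We substitute $A=GTG^*$ in
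\eqref{lower}. Since $\eps$ is arbitrary,
\begin{equation}\label{lower2}
 \psi(GTG^*)\ge\Tr T-o_P(1).
\end{equation}

Let $\Omega$ be the event that $|g_j|^2\le2N$ for all $j$. Its probability
tends to one. By convexity
$\psi(GTG^*)\le k^{-1}\sum_j\psi(kt_jg_jg_j^*)$, so (d) gives
$\limsup\E[\psi(GTG^*);\Omega]\le\Tr T$. As $\psi\ge0$, this and
\eqref{lower2} prove the lemma.
\end{proof}

\subsection{The limit of the compression}
Put $\rho=Y^{-1}$ and $R=G^*\rho G\in\HH_k$. The matrices $T^{1/2}RT^{1/2}$ and
$Y^{-1/2}GTG^*Y^{-1/2}$ have the same nonzero eigenvalues. So by \eqref{psi}
and Lemma \ref{linear},
\begin{equation}\label{transf}
 \E\,\dpl(I-T^{1/2}RT^{1/2})^\gamma=\E\,e^{-\psi(GTG^*)}\to e^{-\Tr T}
\end{equation}
for diagonal $T\succ0$. Letting $T$ be small, we see that $R$ is tight. In the
same way, \eqref{sand} with (a) and (b) shows that
\begin{equation}\label{rho}
 \|\rho\|\text{ is tight},\qquad\|Q\rho Q\|=o_P(1).
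\end{equation}
Let $\tau=\E_g\,g^*\rho g$. This is a function of $Y$ which does not depend on
$k$. If $\tau\ge32\|\rho\|$, then $g^*\rho g\ge\tau/2$ with conditional
probability at least $1/2$, by \eqref{poin} and Chebyshev's inequality. Since
$g^*\rho g$ and $\|\rho\|$ are tight, so is $\tau$.

Choose $\delta_N\to0$ so slowly that
$\zeta:=\|Q\rho Q\|/\delta_N+\eps_N=o_P(1)$. Write $\rho=\rho'+\rho''$, where
$\rho'$ is the part of $\rho$ with eigenvalues greater than $\delta_N$.

\begin{lemma}\label{decomp}
With probability tending to one, $\Tr\rho'\le4\tau$. Moreover, with
$\tau''=\E_g\,g^*\rho''g\le\tau$,
\begin{equation}\label{Rdec}
 R=Z^*\rho'Z+\tau''I+o_P(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a unit eigenvector of $\rho$ with eigenvalue greater than
$\delta_N$. Then $\rho\succeq\delta_Nuu^*$, so
$|Qu|^2\le\|Q\rho Q\|/\delta_N$. By \eqref{wcov}, $\E_w|u^*w|^2\le\zeta$.
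Summing over such eigenvectors we get $\E_w\,w^*\rho'w\le\zeta\Tr\rho'$. Since
$z=g+w$, the triangle inequality in $L^2$ gives
$$
 \sqrt{\Tr\rho'}\le\sqrt\tau+\sqrt{\zeta\Tr\rho'} .
$$
So $\Tr\rho'\le4\tau$ when $\zeta\le1/4$. It follows that $z^*\rho'z$ is tight
and $w^*\rho'w=o_P(1)$. Hence $G^*\rho'G=Z^*\rho'Z+o_P(1)$.

Next, $\|\rho''\|\le\delta_N$. Conditionally on $Y$, \eqref{poin} gives
$$
 \Var(g_i^*\rho''g_i)\le4\delta_N\tau,\qquad
 \E|g_i^*\rho''g_j|^2\le\E|\rho''g_j|^2\le\delta_N\tau\quad(i\ne j).
$$
Thus $G^*\rho''G=\tau''I+o_P(1)$.
\end{proof}

\begin{lemma}\label{invw}
For every $k$, $R\Rightarrow W_k^{-1}$, where $W_k$ is the Laguerre matrix
\eqref{lag}.
\end{lemma}

\begin{proof}
Let $R_\infty\succeq0$ be a subsequential limit in law. By \eqref{Rdec} its law
is invariant under conjugation by unitary matrices over $\F$. We may pass to
the limit in \eqref{transf}. For $\gamma>0$ the integrand is bounded and
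continuous. For $\gamma=0$, replacing $T$ by its multiples shows that
$\|T^{1/2}RT^{1/2}\|$ has a continuous limiting distribution function. By
invariance we obtain
\begin{equation}\label{ident}
 \E\,\dpl(I-T^{1/2}R_\infty T^{1/2})^\gamma=e^{-\Tr T}
\end{equation}
for all $T\succ0$ in $\HH_k$, diagonal or not. With $B=T^{-1}$ this reads
$$
 \E\,\dpl(B-R_\infty)^\gamma=(\det B)^\gamma e^{-\Tr B^{-1}} .
$$
Multiply by $e^{-\langle H,B\rangle}$, where $H\succ0$, and integrate over
$B\succ0$. The left side becomes
$$
 \E\,e^{-\langle H,R_\infty\rangle}\int\dpl(B)^\gamma e^{-\langle H,B\rangle}\,dB .
$$
So \eqref{ident} determines the Laplace transform of $R_\infty$, and hence its
law. Finally, $W_k^{-1}$ satisfies \eqref{ident}, because $\psi(T)=\Tr T$ for
the Laguerre matrix.
\end{proof}

\subsection{From the compression to the eigenvalues}
The matrix $k^{-1}Z^*\rho'Z$ has the same nonzero eigenvalues as
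$\hat\rho=k^{-1}\rho'^{1/2}ZZ^*\rho'^{1/2}$. Given $Y$, $\hat\rho$ is an average
of $k$ independent matrices with mean $\rho'$. Therefore
$$
 \E_Z\Tr(\hat\rho-\rho')^2\le k^{-1}\E_z(z^*\rho'z)^2\le3k^{-1}(\Tr\rho')^2 .
$$
Let $\mu_j(R)$ be the $j$th largest eigenvalue of $R$. By Weyl's inequality and
\eqref{Rdec}, for $j\le k$,
$$
 \Big|\frac{\mu_j(R)}k-\frac1{\lambda_j(Y)}\Big|
 \le\|\hat\rho-\rho'\|+\frac\tau k+\delta_N+o_P(1).
$$
Since $\tau$ is tight and $\Tr\rho'\le4\tau$ with probability tending to one,
the right side tends to zero in probability when first $N\to\infty$ and then
$k\to\infty$. In the same iterated limit,
$(\mu_j(R)/k)_{j\le l}\Rightarrow(1/\xi_j)_{j\le l}$, by Lemma \ref{invw} and
\eqref{laglim}. Hence $(1/\lambda_j(Y))_{j\le l}\Rightarrow(1/\xi_j)_{j\le l}$.
This completes the proof of Proposition \ref{core}. \qed

\section{The macroscopic estimates}\label{sec4}

\subsection{Auxiliary facts concerning sections of log-concave densities}
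The Pr\'ekopa--Leindler inequality \cite{P} states the following. If
$0<\eps<1$, and nonnegative measurable functions on a Euclidean space satisfy
$f((1-\eps)x+\eps y)\ge f_0(x)^{1-\eps}f_1(y)^\eps$ for all $x,y$, then
$\int f\ge(\int f_0)^{1-\eps}(\int f_1)^\eps$.

\begin{lemma}\label{PL}
Let $q$ be a log-concave probability density on an affine space $\cE$. Let
$\cE_0\subset\cE_1\subset\cE$ be affine subspaces containing its mean, and let
$m$ be the codimension of $\cE_0$ in $\cE$. Let $\PP_i$ be the probability
measure on $\cE_i$ with density proportional to $q$. If $F_0\subset\cE_0$ and
$F_1,F\subset\cE_1$ are Borel sets with $(1-\eps)F_0+\eps F_1\subset F$, then
$$
 \PP_1(F)\ge(\eps/4)^m\,\PP_0(F_0)\,\PP_1(F_1).
$$
\end{lemma}

\begin{proof}
Put the origin at the mean. For $y\in\cE_0^\perp$ and a Borel set $B$, let
$f_B(y)$ be the integral of $q$ over $B\cap(\cE_0+y)$. Then $f=f_\cE$ is a
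log-concave probability density with mean zero on a space of dimension $m$. Let
$\bar f=\sup f$. Integrating $f((y+y')/2)\ge\sqrt{f(y)f(y')}$ in $y$, we get
$\int\sqrt f\le2^m\bar f^{-1/2}$. Two applications of Jensen's inequality now
give
$$
 \log f(0)\ge\int f\log f\ge-2\log\int\sqrt f\ge\log(4^{-m}\bar f).
$$
Hence $1\ge f_{F_0}(0)/\bar f\ge4^{-m}\PP_0(F_0)$. By the Pr\'ekopa--Leindler
inequality on $\cE_0$,
$$
 f_F(\eps y)\ge f_{F_0}(0)^{1-\eps}f_{F_1}(y)^\eps
 \ge\big(f_{F_0}(0)/\bar f\,\big)^{1-\eps}f_{F_1}(y)
 \ge4^{-m}\PP_0(F_0)f_{F_1}(y).
$$
Integrate over $y\in\cE_0^\perp\cap\cE_1$, a space of dimension at most $m$,
and divide by the integral of $q$ over $\cE_1$.
\end{proof}

\begin{lemma}\label{lemsec}
Let $X$ be a log-concave ensemble on $\cE$ with mean $\bar X\succeq c_0I$. Let
$\cE_1\subset\cE$ be an affine subspace of codimension $m$ containing $\bar X$.
Let $X_1$ be the ensemble obtained by restricting the density to $\cE_1$, and
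let $\psi_1$ be its function \eqref{psi}.
\begin{enumerate}
\item[(a)] For every projection $Q$ of rank $r\ge1$,
$\psi_1(c_0Q/4)\le C(m+Nr)$, where $C$ depends only on $\beta$ and $\gamma$.
\item[(b)] Suppose that $\Tr\bar X=O(N)$ and $m=o(N^2)$. If $X$ satisfies
condition {\rm(i)} of Theorem \ref{thm2}, then so does $X_1$, with the same
$\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q'$ be the projection onto the range of $\bar X^{-1/2}Q$. Then
$Q'\succeq c_0\bar X^{-1/2}Q\bar X^{-1/2}$. Put
$$
 \cE_0=\{X\in\cE_1:\ \bar X^{-1/2}X\bar X^{-1/2}Q'=Q'\}.
$$
This subspace contains $\bar X$ and has codimension at most $m+\beta Nr$ in
$\cE$. If $X\in\cE_0$ and $X\succeq0$, then $\bar X^{-1/2}X\bar X^{-1/2}$ is
block diagonal with respect to $Q'$ and dominates $Q'$. So $X\succeq c_0Q$.
Apply Lemma \ref{PL} with $\eps=1/2$, taking for $F_i$ the set of positive
semidefinite matrices in $\cE_i$. We obtain
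$$
 \PP(X_1\succeq c_0Q/2)\ge8^{-m-\beta Nr}.
$$
Now use \eqref{sand}.

(b) By Markov's inequality there is a constant $K$ such that
$F_1=\{B\in\cE:B\succeq0,\ \Tr B\le KN\}$ has probability at least $1/2$ under
the law of $X$. If $X\succeq0$ and $B\in F_1$, then
$$
 d(L_{(1-\eps)X+\eps B},L_X)\le\eps K-\log(1-\eps).
$$
Indeed, the dilation changes each test function in the definition of $d$ by at
most $-\log(1-\eps)$, and adding $\eps B$ raises the eigenvalues by a total of
at most $\eps KN$. Given $\delta>0$, choose $\eps$ so that this bound is less
than $\delta/2$. Apply Lemma \ref{PL} to the pair $\cE_1\subset\cE$ in place of
$\cE_0\subset\cE_1$, with $F_0=\{X\in\cE_1:X\succeq0,\ d(L_X,\nu)\ge\delta\}$.
This gives
$$
 \PP\big(d(L_{X_1},\nu)\ge\delta\big)
 \le2(4/\eps)^m\,\PP\big(d(L_X,\nu)\ge\delta/2\big),
$$
and the factor $(4/\eps)^m$ is $e^{o(N^2)}$.
\end{proof}

\subsection{The contribution of the limiting density}
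It remains to construct the vector $g$ used in the proof of Theorem \ref{thm2}.
A standard Gaussian vector would not do, because $X$ may have $o(N)$
exceptional small eigenvalues which condition (i) does not detect. We tilt the
Gaussian law by $\psi$ itself, so that $g$ avoids them.

\begin{proposition}\label{tilt}
Let $X$, $\nu$ and $\kappa$ be as in Theorem \ref{thm2}. Assume condition
{\rm(i)}, and assume that $\limsup\psi(t_0I/\kappa)<\infty$ for some $t_0>0$.
Then there are admissible vectors $g=g_N$ such that
$$
 N-\E|g|^2=o(N),\qquad\limsup\E\,\psi(tgg^*/\kappa)\le t\quad\text{for all }t>0 .
$$
\end{proposition}

\begin{proof}
Write $S=S_\nu$. Fix $\theta>0$ for now, and put
$$
 \phi(v)=\psi\Big(\frac{vv^*}{NS(\theta)}\Big).
$$
The map $v\mapsto vv^*$ is convex for the order $\succeq$. So by \eqref{conv},
$\phi$ is even and convex, and $\phi(sv)\le s^2\phi(v)$ for $0\le s\le1$. Also
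$\phi(v)\le\psi(t_0I/\kappa)\le C$ for $|v|^2\le t_0NS(\theta)/\kappa$ and large
$N$. The radius of this ball is of order $N^{-1/2}$. Hence, for a standard
Gaussian vector $z$,
\begin{equation}\label{norm}
 \E\,e^{-\phi(z)}\ge N^{-CN}.
\end{equation}
Let $g$ be the admissible vector associated with $\phi$.

\emph{Step 1.} We claim that
\begin{equation}\label{virial}
 \E\,\phi(g)\le b\,(N-\E|g|^2).
\end{equation}
Let $U(v)=\phi(v)+b|v|^2$, so that $U(sv)\le s^2U(v)$. For $0<s<1$,
$$
 \int e^{-U(v)}dv=s^{\beta N}\int e^{-U(sv)}dv\ge s^{\beta N}\int e^{-s^2U(v)}dv .
$$
Thus $\E\,e^{(1-s^2)U(g)}\le s^{-\beta N}$. Apply Jensen's inequality and let
$s\uparrow1$. We get $\E\,U(g)\le bN$, which is \eqref{virial}.

\emph{Step 2.} We claim that
\begin{equation}\label{second}
 \limsup\frac{N-\E|g|^2}N\le\theta S(\theta).
\end{equation}
Put $q=v^*X^{-1}v/N$. By \eqref{psi},
$e^{-\phi(v)}=\E_X(1-q/S(\theta))_+^\gamma$, where for $\gamma=0$ the integrand
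is the indicator of $q<S(\theta)$. So $g$ is the second component of a pair
$(\widetilde X,g)$ whose law has density proportional to
$(1-q/S(\theta))_+^\gamma$ with respect to the law of an independent pair
$(X,z)$. By \eqref{norm} this density is at most $N^{CN}$. Hence (i) shows that
$L_{\widetilde X}\to\nu$ in probability.

Condition on a sequence of values of $\widetilde X$ with
$L_{\widetilde X}\to\nu$, and call the eigenvalues $x_i$. Let $\theta'>\theta$,
and let $\Gamma$ be the Gaussian measure with density proportional to
$e^{-b|v|^2-bN\theta'q}$. Under $\Gamma$, for a standard Gaussian vector $y$,
$$
 q=\frac1N\sum_i\frac{|y_i|^2}{x_i+\theta'},\qquad
 |v|^2=\sum_i\frac{x_i|y_i|^2}{x_i+\theta'} .
$$
So $q\to S(\theta')<S(\theta)$ in $\Gamma$-probability, and the mean of
$|v|^2/N$ tends to $1-\theta'S(\theta')$. For a sum $\Sigma$ of independent
nonnegative variables $\eta_i$ one has
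$\PP(\Sigma\le\E\Sigma-t)\le\exp(-t^2/(2\sum\E\eta_i^2))$. Since
$\E|y_i|^4\le3$, we get for every $\eps>0$
$$
 \Gamma\big(|v|^2\le N(1-\theta'S(\theta')-\eps)\big)\le e^{-N\eps^2/6+o(N)} .
$$
The conditional law of $g$ has density with respect to $\Gamma$ proportional to
$$
 (1-q/S(\theta))_+^\gamma\,e^{bN\theta'q}.
$$
This function is at most $e^{bN\theta'S(\theta)}$, and its $\Gamma$-integral is
at least $e^{bN\theta'S(\theta')-o(N)}$. Therefore the conditional probability
that $|g|^2\le N(1-\theta'S(\theta')-\eps)$ is at most
$$
 \exp\Big(N\big[b\theta'(S(\theta)-S(\theta'))-\eps^2/6+o(1)\big]\Big).
$$
This tends to zero if $\theta'$ is close enough to $\theta$. Letting
$\theta'\downarrow\theta$ and then $\eps\downarrow0$, we obtain \eqref{second}.

\emph{Step 3.} By \eqref{second} we may choose $\theta=\theta_N\to0$ so slowly
that $S(\theta_N)=o(N)$ and
$$
 N-\E|g|^2\le(1+o(1))N\theta_NS(\theta_N).
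$$
Since $\theta S(\theta)^2\to c_\nu$, we have $\theta S(\theta)\to0$, and so the
right side is $o(N)$. For fixed $t$ and large $N$ we have
$tNS(\theta_N)/\kappa\le1$. By convexity and \eqref{virial},
$$
 \E\,\psi(tgg^*/\kappa)\le\frac{tNS(\theta_N)}\kappa\,\E\,\phi(g)
 \le(1+o(1))\,t\,\frac{\theta_NS(\theta_N)^2}{c_\nu}\to t .
$$
The proof of Proposition \ref{tilt} is complete.
\end{proof}

\end{document}
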